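\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cyc}{\mathcal{C}_1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\MT}{\operatorname{MT}}
\newcommand{\dbar}{\overline{\partial}}

\title[Curves whose multiples do not move]{A curve with ample normal bundle \\ in a compact complex threefold \\ whose multiples do not move}
\author{Claude}
\date{Autonomous unpublished manuscript}

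\begin{document}

\begin{abstract}
Hartshorne conjectured that some multiple of a submanifold with ample normal bundle moves in a covering family.
Fulton and Lazarsfeld disproved this for surfaces, and the case of curves has remained open.
We show that the conjecture fails for curves in compact complex manifolds.
More precisely, we construct a curve of genus three with ample normal bundle in a compact complex threefold such that every multiple of it is an isolated point of the cycle space.
The proof rests on a rigidity theorem for all curves in certain elliptic bundles over quartic surfaces.
The threefold is not algebraic, and the projective case is not decided here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A large multiple of a divisor with ample normal bundle on a projective manifold moves in a linear system.
Hartshorne proposed the following extension to higher codimension \cite[Chapter III, 4.4]{Har70}.

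\begin{conj}[Hartshorne's conjecture on moving multiples]\label{conj}
Let $Y \subset X$ be a compact submanifold with ample normal bundle.
Then, for some $m \geq 1$, the cycle $mY$ moves in a family covering $X$.
\end{conj}

Fulton and Lazarsfeld \cite{FL82} found a counterexample in which $Y$ is a surface, namely the zero section of a suitable ample vector bundle.
There is no such example for curves, since Campana and Flenner \cite{CF90} proved that some multiple of the zero section of an ample vector bundle on a curve always moves.
The conjecture also holds for curves of genus at most one and for curves on surfaces.
For an arbitrary curve in a projective manifold, Ottem \cite{Ott16} proved a numerical version: the class of the curve lies in the interior of the cone of curves.
The conjecture itself has remained open for curves (see \cite[Section 3]{Pet08} and \cite[Section 1]{Ott16}).

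Hartshorne worked with algebraic varieties.
However, the question concerns only an analytic neighborhood of $Y$, and it makes sense on any complex manifold by means of Barlet's cycle space (see \cite{BPS90} for the analytic approach).
We write $\Cyc(X)$ for the space of compact effective $1$-cycles on $X$.
Our first result answers the question for curves in compact complex manifolds.

\begin{thm}\label{thm-main}
There exist a compact complex threefold $X$ and a smooth curve $C \subset X$ of genus $3$ with ample normal bundle such that $mC$ is an isolated point of $\Cyc(X)$ for every $m \geq 1$.

Moreover, for every $n \geq 3$, Conjecture \ref{conj} fails for a curve in a compact complex manifold of dimension $n$.
\end{thm}

The threefold $X$ is not bimeromorphic to a K\"ahler manifold, so Theorem \ref{thm-main} does not settle the case of projective manifolds.
It does show that this case cannot be proved by an argument valid on all neighborhoods of the curve.
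The same is true even for neighborhoods carrying a positive line bundle (see Remark \ref{rem-kahler}).

We obtain $X$ by blowing up one point of the threefold in our second result.

\begin{thm}\label{thm-bundle}
Let $S \subset \PP^3$ be a very general quartic surface.
Then there exist an elliptic curve $E$, a holomorphic principal $E$-bundle $\pi \colon Z \to S$, a smooth plane section $B \subset S$, and a holomorphic section $C \subset Z$ of $\pi$ over $B$ with the following properties:
\begin{itemize}
\item[$(1)$] The canonical bundle $K_Z$ is trivial, and $N_{C/Z}$ is stable of degree $4$. In particular, $N_{C/Z}$ is ample.
\item[$(2)$] For every $m \geq 1$, the connected component of $mC$ in $\Cyc(Z)$ consists of the sums of $m$ translates of $C$ by elements of $E$.
\item[$(3)$] The irreducible compact curves of $Z$ other than the fibers of $\pi$ lie over countably many curves of $S$.
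\end{itemize}
\end{thm}

By (3), two very general points of $Z$ cannot be joined by a chain of curves, although $Z$ contains a curve with ample normal bundle.
Note also that $K_Z \cdot C=0$, whereas every smooth curve of negative canonical degree in a threefold moves by the Riemann--Roch theorem.

The difficulty in (2) is that we have to control curves of unbounded degree and genus with arbitrary singularities.
Our third result treats all of them at once.
Here $c(Z) \in H^{2,0}(S) \oplus H^{1,1}(S)$ denotes the characteristic class of a principal elliptic bundle $Z$ (see Subsection \ref{subsec-bundle}).

\begin{thm}\label{thm-rigid}
Let $S \subset \PP^3$ be a very general quartic surface, and let $\pi \colon Z \to S$ be a holomorphic principal elliptic bundle.
Assume that $c:=c(Z)$ is orthogonal to the hyperplane class and satisfies
\begin{equation}\label{eq-c}
c^{2,0} \neq 0 \quad \text{and} \quad c^2 \neq 0.
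\end{equation}
Then the map $D \mapsto \pi_*D$ is locally constant on $\Cyc(Z)$.
\end{thm}

Let us describe the proof of Theorem \ref{thm-rigid}.
A lift to $Z$ of a curve $\Gamma \to S$ gives a lift of $c$ to $F^1H^2(S,\Gamma)$.
This is a transcendental condition on $\Gamma$, and the components of $\Cyc(Z)$ are not known in advance to be compact.
We therefore pass to the Zariski closure $T$ of a family of liftable curves.
Using the holomorphic $2$-form of $S$, we show that liftability imposes at least $\dim T$ independent conditions on the periods of the family.
The Ax--Schanuel theorem of Bakker and Tsimerman \cite{BT25} then implies that the family is constant.

Several ingredients come from earlier work.
Elliptic bundles over K3 surfaces were studied in \cite{GP04}.
The use of a holomorphic $2$-form to bound the dimension of a family of cycles goes back to Mumford \cite{Mum68}.
Functional transcendence was applied in a similar way to the rank of Betti maps in \cite{ACZ20, Gao20}.
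The construction of $C$ is modeled on Green's density argument for Noether--Lefschetz loci (see \cite[Section 5.3]{Voi03}).

Section \ref{sec-pre} fixes the notation and states the results from Hodge theory that we need.
Theorem \ref{thm-rigid} is proved in Section \ref{sec-rigid}, and the curve $C$ is constructed in Section \ref{sec-curve}.
In Section \ref{sec-main}, we deduce Theorems \ref{thm-main} and \ref{thm-bundle} and discuss what remains open.

\section{Preliminaries}\label{sec-pre}

\subsection{Notation}

We denote an open disc in $\C$ by $\Delta$.
For a compact complex manifold $X$, the cycle space $\Cyc(X)$ is a reduced complex space \cite{Bar75}.
It has countably many connected components, since the cycles of bounded volume form a compact set.
A holomorphic map $\Delta \to \Cyc(X)$, $t \mapsto D_t$, is described by its graph.
This is an effective $2$-cycle $\mathcal{D}$ on $X \times \Delta$ whose components dominate $\Delta$, and $D_t$ is its intersection with $X \times \{t\}$.
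We say that a cycle \textit{moves in a family covering $X$} if it lies on an irreducible component of $\Cyc(X)$ whose members fill a nonempty open subset of $X$.

Throughout this paper, $S \subset \PP^3$ is a smooth quartic surface, and $A \subset H^2(S,\Q)$ is the orthogonal complement of the hyperplane class.
We fix a holomorphic $2$-form $\sigma$ on $S$ with $\sigma \cdot \overline{\sigma}=1$.
We call $S$ \textit{very general} if the Mumford--Tate group $\MT(A)$ contains $\mathrm{SO}(A)$.
This holds outside a countable union of proper analytic subsets of the space of smooth quartics (see \cite{Del72}).
In this case $A$ contains no nonzero Hodge class, so the class of every curve on $S$ is proportional to the hyperplane class.

\subsection{Elliptic bundles and relative cohomology}\label{subsec-bundle}

Let $E=\C/\Lambda$ be an elliptic curve with coordinate $w$, and let $\pi \colon Z \to S$ be a holomorphic principal $E$-bundle.
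By a partition of unity, there is a smooth $E$-invariant $(1,0)$-form $\theta$ on $Z$ restricting to $dw$ on the fibers.
We have $d\theta=\pi^*\rho$ for a closed $2$-form $\rho$ on $S$ with $\rho^{0,2}=0$.
The class $c(Z):=[\rho]$ does not depend on $\theta$.

Let $\nu \colon \Gamma \to S$ be a nonconstant morphism from a smooth connected projective curve.
We write $H^2(S,\Gamma)$ for the relative cohomology of $\nu$.
Its complex classes are represented by pairs $(\alpha,\beta)$, where $\alpha$ is a closed $2$-form on $S$ and $\beta$ is a $1$-form on $\Gamma$ with $d\beta=\nu^*\alpha$.
It carries a mixed Hodge structure, and such a class lies in $F^p$ if both $\alpha$ and $\beta$ lie in $F^p$.
If $S$ is very general, then $H^1(S,\Q)=0$ gives an exact sequence of mixed Hodge structures
\begin{equation}\label{eq-ext}
0 \to H^1(\Gamma,\Q) \to H^2(S,\Gamma;\Q) \to A \to 0.
\end{equation}
If $s \colon \Gamma \to Z$ is a holomorphic lift of $\nu$, then the pair $(\rho, s^*\theta)$ defines an element of $F^1H^2(S,\Gamma)$ lying over $c(Z)$.

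\subsection{Variations of mixed Hodge structure}

Let $T$ be a smooth irreducible quasi-projective variety with a base point $t_0$.
Let $\mathbb{H}$ be an admissible graded-polarizable variation of integral mixed Hodge structure on $T$, with rational fibers $H_t$.
Variations of geometric origin are of this kind (see \cite{SZ85, Sai90}).
Let $G_t \subset \mathrm{GL}(H_t)$ be the Zariski closure of the monodromy group, and set $G:=G_{t_0}$.
We assume that $G$ is connected, which can be achieved by a finite \'etale cover of $T$.

\begin{thm}[{\cite{SZ85, Sai90, And92}}]\label{thm-fixed}
In the above situation, we have:
\begin{itemize}
\item[$(1)$] The space $H^0(T,\mathbb{H}_\Q)$ carries a mixed Hodge structure for which the restriction to every $H_t$ is a morphism.
\item[$(2)$] For $t$ outside a countable union of proper analytic subsets, $G_t$ is a normal subgroup of $\MT(H_t)$.
\end{itemize}
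\end{thm}

Let $\Sigma$ be the set of pairs $(t,\varphi)$, where $t \in T$ and $\varphi \colon H_{t_0,\C} \to H_{t,\C}$ is the parallel transport along a path.
It is a covering space of $T$.
Set
$$
\mathcal{P}:=\{(t,\varphi \circ g) \mid (t,\varphi) \in \Sigma,\ g \in G(\C)\}.
$$
We give $\mathbb{H} \otimes \cO_T$ the algebraic structure for which the connection has regular singularities.
Then the Hodge filtration is algebraic, and $\mathcal{P} \to T$ is an algebraic $G_\C$-torsor.
We use the Ax--Schanuel theorem in the following form (see \cite{Chi21, GK24} for the version for period maps).

\begin{thm}[{\cite[Theorem 1.1]{BT25}}]\label{thm-AS}
Let $\mathcal{Q} \subset \mathcal{P}$ be a Zariski closed subset, and let $\mathcal{U}$ be an irreducible analytic component of $\mathcal{Q} \cap \Sigma$.
If the image of $\mathcal{U}$ in $T$ is Zariski dense, then
$$
\dim \mathcal{Q} \geq \dim \mathcal{U} + \dim G.
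$$
\end{thm}

\section{Rigidity of Curves in Elliptic Bundles}\label{sec-rigid}

In this section, the quartic $S$ is very general, and $c \in F^1A_\C$ is a class satisfying \eqref{eq-c}.

\subsection{A lemma on Hodge structures}

The assumption \eqref{eq-c} enters only through the following lemma.

\begin{lem}\label{lem-hodge}
Let $V$ be a rational Hodge structure with $V_\C=V^{1,0} \oplus V^{0,1}$.
Let $R \subset \Hom(A,V)$ be a Hodge substructure such that the images of the elements of $R$ span $V$.
Then the map
$$
R_\C \to V_\C/V^{1,0}, \qquad r \mapsto r(c),
$$
is surjective.
\end{lem}

\begin{proof}
Let $K \subset V^* \otimes A$ be the annihilator of $R$.
It is a Hodge substructure, so $K_\C$ is stable under the complex Lie algebra $\mathfrak{m}$ of $\MT(V \oplus A)$.
Let $\lambda \in V_\C^*$ vanish on $V^{1,0}$ and on $r(c)$ for all $r \in R_\C$.
We have to show that $\lambda=0$.

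The element $\lambda$ has type $(0,-1)$, and $\lambda \otimes c \in K_\C$.
Set $a:=c^{1,1}$, so that $a^2=c^2 \neq 0$.
Taking Hodge components and using $c^{2,0} \neq 0$, we obtain
$$
\lambda \otimes \sigma \in K_\C \quad \text{and} \quad \lambda \otimes a \in K_\C.
$$

The Lie algebra $\mathfrak{m}$ maps onto that of $\MT(A)$, compatibly with the Hodge decompositions.
Hence the element
$$
x \mapsto (x \cdot \overline{\sigma})\,a-(x \cdot a)\,\overline{\sigma}
$$
of $\mathfrak{so}(A)^{-1,1}$ lifts to some $L \in \mathfrak{m}^{-1,1}$.
We have $L\sigma=a$ and $La=-a^2\,\overline{\sigma}$.
Moreover, $L^2\lambda=0$ because $V^*$ has only two Hodge types.
The Leibniz rule gives
\begin{align*}
L(\lambda \otimes a) &= L\lambda \otimes a-a^2\,\lambda \otimes \overline{\sigma},\\
L^2(\lambda \otimes \sigma) &= 2L\lambda \otimes a-a^2\,\lambda \otimes \overline{\sigma}.
\end{align*}
Both elements lie in $K_\C$, and thus $\lambda \otimes \overline{\sigma} \in K_\C$.

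For $b \in A^{1,1}$, lift the element $x \mapsto (x \cdot \sigma)\,b-(x \cdot b)\,\sigma$ of $\mathfrak{so}(A)^{1,-1}$ to $L' \in \mathfrak{m}^{1,-1}$.
Then $L'\lambda=0$ for reasons of type, so that $\lambda \otimes b=L'(\lambda \otimes \overline{\sigma}) \in K_\C$.
We have shown that $\lambda \otimes A_\C \subset K_\C$.
This means that $\lambda$ vanishes on the image of every $r \in R$, and therefore $\lambda=0$.
\end{proof}

\subsection{Families of curves on the quartic}

Let $T$ be a smooth irreducible quasi-projective variety with an unramified morphism $t \mapsto B_t$ to a complete linear system on $S$.
We assume that every $B_t$ is reduced and irreducible.
We also assume that the normalizations $\nu_t \colon \Gamma_t \to B_t \subset S$ form a smooth projective family $\mathcal{G} \to T$ with a morphism $\mathcal{G} \to S$.
The groups $H_t:=H^2(S,\Gamma_t;\Q)$ then form a variation $\mathbb{H}$ of geometric origin.
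By \eqref{eq-ext}, it is an extension of the constant variation $A$ by the variation with fibers $W_t:=H^1(\Gamma_t,\Q)$.

\begin{prop}\label{prop-flat}
Let $\Delta \subset T$ be an embedded holomorphic disc that is Zariski dense in $T$.
Then $\mathbb{H}_\C|_\Delta$ has no flat section that lies over $c$ and belongs to $F^1$ at every point of $\Delta$.
\end{prop}

\begin{proof}
Take $t_0 \in \Delta$.
After replacing $T$ with a connected finite \'etale cover and lifting $\Delta$, we may assume that $G$ is connected.

\smallskip
\textit{Step 1: The unipotent radical.}
The group $G_t$ acts trivially on $A$.
Hence the kernel of $G_t \to \mathrm{GL}(W_t)$ is given by a rational subspace $R_t \subset \Hom(A,W_t)$.
Here $r \in R_t$ acts on $H_t$ by $x \mapsto x+r(x_A)$, where $x_A$ is the image of $x$ in $A$.
The quotient $G_t/R_t$ is reductive by Deligne's semisimplicity theorem \cite[Th\'eor\`eme 4.2.6]{Del71}.
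Thus $R_t$ is the unipotent radical of $G_t$.

By Theorem \ref{thm-fixed} (2), the group $\MT(H_t)$ normalizes $R_t$ for a dense set of $t$.
For these $t$, the subspace $R_t$ is a Hodge substructure of $\Hom(A,W_t)$.
The $R_t$ form a local system, and being a Hodge substructure is a closed condition on $t$.
Hence the same holds for all $t \in T$.

Let $V_t \subset W_t$ be the span of the images of the elements of $R_t$.
The $V_t$ form a subvariation $\mathbb{V}$ of rational Hodge structure.
We set
$$
h:=\dim V_t^{1,0}=\dim V_t^{0,1}.
$$

\smallskip
\textit{Step 2: The inequality $\dim T \leq h$.}
Since $\nu_t^*\sigma=0$, the pair $(\sigma,0)$ defines an element $\widetilde{\sigma}(t) \in F^2H_{t,\C}$.
We claim that the section $\widetilde{\sigma}$ is flat modulo $\mathbb{V}$.

Indeed, $R_t$ acts trivially on $H_t/V_t$, and $G_t/R_t$ is reductive.
Hence the map $H^0(T,\mathbb{H}_\Q/\mathbb{V}) \to A$ is surjective.
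It is a morphism of mixed Hodge structures by Theorem \ref{thm-fixed} (1), so it is strict.
Therefore $\sigma$ lifts to a flat section of $\mathbb{H}_\C/\mathbb{V}_\C$ that lies in $F^2$ at every point.
Since $F^2(W_t/V_t)_\C=0$, a lift of $\sigma$ to $F^2(H_t/V_t)_\C$ is unique.
Thus this flat section is the image of $\widetilde{\sigma}$, which proves the claim.

We now compute the derivative of $\widetilde{\sigma}$.
Take a smooth path in $T$ with real parameter $u$ and initial velocity $v \neq 0$ at $t$.
Trivialize $\mathcal{G}$ smoothly along the path, so that we have maps $\nu_u \colon \Gamma_t \to S$.
Define $1$-forms on $\Gamma_t$ by
$$
\alpha_u:=\sigma\Bigl(\frac{\partial \nu_u}{\partial u},\, d\nu_u(\,\cdot\,)\Bigr)
\quad \text{and} \quad
\beta_u:=\int_0^u \alpha_{u'}\,du'.
$$
By the homotopy formula, the class of $(\sigma,\beta_u)$ is flat along the path.
It follows that
$$
\nabla_v\widetilde{\sigma}=-[\alpha_0] \in W_{t,\C}.
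$$
The form $\alpha_0$ is closed and of type $(1,0)$, hence holomorphic.

Let $f_u$ be an equation of the curve with parameter $u$.
Differentiating $f_u \circ \nu_u=0$ at $u=0$, we obtain $df_0(\dot{\nu})=-\dot{f} \circ \nu_0$.
The right-hand side is nonzero, because $t \mapsto B_t$ is unramified and $B_t$ is reduced.
Thus $\dot{\nu}$ is transverse to $B_t$ at a general point.
Since $\sigma$ is nondegenerate, we get $\alpha_0 \neq 0$.
Together with the claim, this shows that $v \mapsto \nabla_v\widetilde{\sigma}$ embeds the tangent space of $T$ at $t$ into $V_t^{1,0}$.
Hence $\dim T \leq h$.

\smallskip
\textit{Step 3: Counting conditions.}
Suppose that there is a flat section as in the statement, and let $\widetilde{c} \in H_{t_0,\C}$ be its value at $t_0$.
Consider the Zariski closed set
$$
\mathcal{Q}:=\{(t,\varphi) \in \mathcal{P} \mid \varphi(\widetilde{c}) \in F^1H_{t,\C}\}.
$$
Fix $(t,\varphi) \in \mathcal{P}$.
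Its translate by $r \in R_{t_0,\C}$ lies in $\mathcal{Q}$ if and only if
\begin{equation}\label{eq-affine}
\varphi(\widetilde{c})+\varphi(r(c)) \in F^1H_{t,\C}.
\end{equation}
The map $\varphi$ induces the identity on $A$, and $R_{t_0}$ is normal in $G$.
Hence $r \mapsto \varphi \circ r$ is an isomorphism from $R_{t_0,\C}$ to $R_{t,\C}$.
We also have $V_{t,\C} \cap F^1H_{t,\C}=V_t^{1,0}$.
By Lemma \ref{lem-hodge}, condition \eqref{eq-affine} is therefore a system of affine linear equations in $r$ whose linear part has rank $h$.
Thus $\mathcal{Q}$ meets each $R_{t_0,\C}$-orbit in $\mathcal{P}$ either in the empty set or in codimension $h$.
By Step 2, we obtain
$$
\dim \mathcal{Q} \leq \dim T+\dim G-h \leq \dim G.
$$

On the other hand, parallel transport inside $\Delta$ lifts $\Delta$ to a disc in $\mathcal{Q} \cap \Sigma$.
Since $\Delta$ is Zariski dense, Theorem \ref{thm-AS} gives $\dim \mathcal{Q} \geq 1+\dim G$.
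This is a contradiction.
\end{proof}

\subsection{Rigidity theorem}

We reduce Theorem \ref{thm-rigid} to Proposition \ref{prop-flat}.

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
Any two points of a connected reduced complex space are joined by a chain of holomorphic discs.
Hence it suffices to show that $\pi_*D_t$ is constant for a holomorphic family $(D_t)_{t \in \Delta}$.
The cycles $\pi_*D_t$ are the fibers of the push-forward of the graph to $S \times \Delta$.
Thus we may assume that the graph is an irreducible surface $\mathcal{D} \subset Z \times \Delta$ and that its image $\mathcal{B} \subset S \times \Delta$ is a surface.
Since $H^1(S,\cO_S)=0$, the fibers $B_t$ of the divisor $\mathcal{B}$ define a holomorphic map from $\Delta$ to a complete linear system.
Suppose that this map is not constant.

We replace $\Delta$ with a small disc around a general point, and $\mathcal{D}$ with an irreducible component over this disc whose image in $S$ still moves.
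Then we may assume that the normalization $\widetilde{\mathcal{D}}$ is smooth over $\Delta$ with connected fibers, and that every $B_t$ is reduced and irreducible.
The Zariski closure of $\{B_t\}_{t \in \Delta}$ in the linear system is irreducible.
It has a smooth dense open subset $T$ that parametrizes reduced irreducible curves and carries a simultaneous normalization $\mathcal{G} \to T$.
After shrinking $\Delta$ again, we may assume that $t \mapsto B_t$ embeds $\Delta$ into $T$.
By the identity theorem, the image is still Zariski dense.

The restriction $\mathcal{G}_\Delta$ is the normalization of $\mathcal{B}$.
Hence we have a finite surjective map $q \colon \widetilde{\mathcal{D}} \to \mathcal{G}_\Delta$ between smooth surfaces, say of degree $k$.
For $y \in \mathcal{G}_\Delta$, the points of $q^{-1}(y)$, counted with multiplicity, give points $z_1,\dots,z_k$ in one fiber of $\pi$.
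The equation $\sum_i (z_i-z)=0$ in $E$ determines a point $z$ of this fiber up to the $k$-torsion subgroup $E[k]$.
This defines a map
$$
s \colon \mathcal{G}_\Delta \to Z/E[k]
$$
over $S$.
It is holomorphic, because in a local trivialization it is $1/k$ times the trace under $q$ of a holomorphic function.

The form $\theta$ of Subsection \ref{subsec-bundle} descends to $Z/E[k]$.
The pair $(\rho,s^*\theta)$ defines a class in the relative cohomology of $\mathcal{G}_\Delta \to S \times \Delta$.
Its restrictions to the fibers therefore form a flat section of $\mathbb{H}_\C|_\Delta$.
This section lies over $c$, and it belongs to $F^1$ since $s$ is holomorphic.
This contradicts Proposition \ref{prop-flat}.
\end{proof}

\section{Curves with Ample Normal Bundle in Elliptic Bundles}\label{sec-curve}

The aim of this section is the following proposition, which holds for every smooth quartic $S$.

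\begin{prop}\label{prop-exist}
There exist a holomorphic principal elliptic bundle $\pi \colon Z \to S$, a smooth plane section $B \subset S$, and a holomorphic section $C$ of $\pi$ over $B$ such that $c(Z)$ lies in $A_\C$, satisfies \eqref{eq-c}, and $h^0(C,N_{C/Z})=1$.
\end{prop}

Recall that a smooth plane section $B$ is a plane quartic curve, so it has genus $3$ and $N_{B/S} \cong K_B$.

\subsection{The obstruction to lifting plane sections}

Fix a smooth plane section $B_0$ and a small tubular neighborhood $U$ of $B_0$.
Set $H:=H^2(S,B_0;\C)$.
We represent each $\gamma \in H$ by a closed $2$-form $\eta_\gamma$ on $S$ that vanishes near $\overline{U}$ and depends linearly on $\gamma$.
The map $H \to A_\C$, $\gamma \mapsto c_\gamma:=[\eta_\gamma]$, is surjective.
Define
$$
\ell(\gamma):=c_\gamma \cdot \sigma \quad \text{and} \quad H':=\ker \ell.
$$
Then $H'$ is the inverse image of $F^1A_\C$.
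For $\gamma \in H'$, Serre duality gives a $(0,1)$-form $b_\gamma$ on $S$ with $\dbar b_\gamma=\eta_\gamma^{0,2}$, and we choose it linearly in $\gamma$.
It is $\dbar$-closed on $U$, so it defines a class
$$
e_\gamma \in H^1(U,\cO_U).
$$

\begin{lem}\label{lem-surj}
The map $H' \to H^1(2B_0,\cO_{2B_0})$, $\gamma \mapsto e_\gamma|_{2B_0}$, is surjective.
\end{lem}

\begin{proof}
Since $H^1(S,\cO_S)=0$, we have an exact sequence
$$
0 \to H^1(2B_0,\cO_{2B_0}) \to H^2(S,\cO_S(-2B_0)) \to H^2(S,\cO_S).
$$
The first map sends $e_\gamma|_{2B_0}$ to the Dolbeault class of $\dbar b_\gamma=\eta_\gamma^{0,2}$.
This is the image of $\gamma$ under the natural map $H \to H^2(S,\cO_S(-2B_0))$.
Moreover, $H'$ is the kernel of $H \to H^2(S,\cO_S)$.
Hence it suffices to show that $H \to H^2(S,\cO_S(-2B_0))$ is surjective.

By the holomorphic Poincar\'e lemma, the complex
$$
\cO_S(-2B_0) \xrightarrow{\ d\ } \Omega_S^1(-B_0) \xrightarrow{\ d\ } \Omega_S^2
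$$
resolves the sheaf of locally constant functions vanishing on $B_0$.
Its second hypercohomology group is therefore $H$.
Thus the surjectivity follows once we know that $H^1(S,\Omega_S^2)$ and $H^2(S,\Omega_S^1(-B_0))$ vanish.
The first group is $H^1(S,\cO_S)=0$.
Since $T_S \cong \Omega_S^1$, the second is dual to $H^0(S,\Omega_S^1(1))$.
Consider the conormal sequence
$$
0 \to \cO_S(-3) \to \Omega^1_{\PP^3}(1)|_S \to \Omega_S^1(1) \to 0.
$$
The middle term has no nonzero section by the Euler sequence, and $H^1(S,\cO_S(-3))=0$.
Hence $H^0(S,\Omega_S^1(1))=0$.
\end{proof}

Let $P \subset |\cO_S(1)|$ be a neighborhood of $0:=[B_0]$ consisting of smooth curves $B_t \subset U$.
The spaces $H^1(B_t,\cO_{B_t})$ form a holomorphic vector bundle of rank $3$ on the threefold $P$.
It has the holomorphic sections
$$
o_\gamma(t):=e_\gamma|_{B_t},
$$
which depend linearly on $\gamma \in H'$.

Suppose that $o_\gamma(t)=0$.
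Then, near $B_t$, the class $e_\gamma$ is represented by a \v{C}ech cocycle $(e_{ij})$ vanishing on $B_t$.
The normal derivatives of the $e_{ij}$ define a class
$$
\xi_{\gamma,t} \in H^1(B_t,N_{B_t/S}^*) \subset H^1(2B_t,\cO_{2B_t}),
$$
which is just $e_\gamma|_{2B_t}$.
Restricting $(e_{ij})$ to the first order deformations of $B_t$, we see that the derivative of $o_\gamma$ at $t$ is the cup product
\begin{equation}\label{eq-cup}
\xi_{\gamma,t} \colon H^0(B_t,N_{B_t/S}) \to H^1(B_t,\cO_{B_t}).
\end{equation}
We say that the zero $t$ is \textit{nondegenerate} if \eqref{eq-cup} is an isomorphism.

\begin{lem}\label{lem-dense}
There exist integral classes $\gamma_1,\gamma_2 \in H$ and $\tau \in \C$ with $\operatorname{Im}\tau>0$ such that $\gamma:=\gamma_1+\tau\gamma_2$ lies in $H'$, the class $c_\gamma$ satisfies \eqref{eq-c}, and $o_\gamma$ has a nondegenerate zero.
\end{lem}

\begin{proof}
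Since $B_0$ is a plane quartic, the multiplication map $\operatorname{Sym}^2H^0(K_{B_0}) \to H^0(2K_{B_0})$ is an isomorphism.
By Serre duality, $H^1(B_0,N^*_{B_0/S})$ is thus the space of symmetric bilinear forms on $H^0(K_{B_0})$.
By Lemma \ref{lem-surj}, there is $\gamma_0 \in H'$ such that $e_{\gamma_0}|_{2B_0}$ is a nondegenerate form in this space.
Then $0$ is a nondegenerate zero of $o_{\gamma_0}$.

By the implicit function theorem, $o_\gamma$ has a nondegenerate zero for every $\gamma \in H'$ near $\gamma_0$.
Condition \eqref{eq-c} defines a dense open subset of $H'$.
Hence the classes $\gamma$ with both properties form a nonempty open set $H'' \subset H'$.
This set is stable under multiplication by positive integers.

Take $x+\sqrt{-1}\,y \in H''$ with $x$ and $y$ real, so that $\ell(x)=-\sqrt{-1}\,\ell(y)$.
If $\ell(y)=0$, then the real classes $c_x$ and $c_y$ are both of type $(1,1)$, which contradicts \eqref{eq-c}.
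Thus $\ell(y) \neq 0$.
Choose rational classes $\gamma_1$ and $\gamma_2$ close to $x$ and $y$, and set $\tau:=-\ell(\gamma_1)/\ell(\gamma_2)$.
Then $\tau$ is close to $\sqrt{-1}$, and $\gamma_1+\tau\gamma_2$ is a point of $H'$ close to $x+\sqrt{-1}\,y$.
Hence it lies in $H''$.
We conclude by clearing the denominators of $\gamma_1$ and $\gamma_2$.
\end{proof}

\subsection{Construction of the bundle and the curve}

\begin{proof}[Proof of Proposition \ref{prop-exist}]
Take $\gamma=\gamma_1+\tau\gamma_2$ as in Lemma \ref{lem-dense}, and let $t$ be a nondegenerate zero of $o_\gamma$.
Set $E:=\C/(\Z+\tau\Z)$ and $B:=B_t$.

Write $\eta_\gamma=\eta_1+\tau\eta_2$ with real closed forms $\eta_1$ and $\eta_2$.
They represent the integral relative classes $\gamma_1$ and $\gamma_2$.
Hence each $\eta_i$ is the curvature of a connection on a principal $\mathbb{R}/\Z$-bundle that has a flat trivialization over $U$.
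The fiber product of these bundles is a smooth principal $E$-bundle $\pi \colon Z \to S$.
It has a complex-valued connection form $\theta_0$ such that $d\theta_0=\pi^*\eta_\gamma$, and $\theta_0=dw$ on $\pi^{-1}(U)=U \times E$.

Set $\theta:=\theta_0-\pi^*b_\gamma$.
We define an almost complex structure on $Z$ by declaring $\theta$ and the pull-backs of $(1,0)$-forms to be of type $(1,0)$.
We have $d\theta=\pi^*(\eta_\gamma-db_\gamma)$, and $\eta_\gamma-db_\gamma$ has no $(0,2)$-part.
Hence this structure is integrable, and $Z$ is a holomorphic principal $E$-bundle with $c(Z)=c_\gamma$.

Since $o_\gamma(t)=0$, there is a smooth function $u$ on $B$ with $\dbar u=b_\gamma|_B$.
Cover $B$ by small open sets $U_i \subset U$ on which $b_\gamma=\dbar u_i$.
After adding holomorphic functions to the $u_i$, we may assume that $u_i=u$ on $B \cap U_i$.
The functions $w_i:=w-u_i$ are holomorphic fiber coordinates, because $dw_i=\theta-\partial u_i$.
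The equations $w_i=0$ over $B$ define a holomorphic section $C$.

The differences $w_i-w_j=u_j-u_i$ vanish on $B$ and form a cocycle representing $e_\gamma$ up to sign.
Therefore, up to sign, the extension class of
\begin{equation}\label{eq-normal}
0 \to \cO_C \to N_{C/Z} \to N_{B/S} \to 0
\end{equation}
is $\xi_{\gamma,t}$.
Its connecting homomorphism is thus the isomorphism \eqref{eq-cup}, and we obtain $h^0(C,N_{C/Z})=h^0(C,\cO_C)=1$.
\end{proof}

\section{Multiples That Do Not Move}\label{sec-main}

\subsection{Proofs of the main theorems}

Let $S$ be very general, and let $Z$, $B$, and $C$ be as in Proposition \ref{prop-exist}.
Then Theorem \ref{thm-rigid} applies to $Z$.
We identify $\pi^{-1}(B)$ with $B \times E$ so that $C=B \times \{0\}$.

\begin{proof}[Proof of Theorem \ref{thm-bundle}]
(1) The relative tangent bundle of $\pi$ is trivial, so $K_Z \cong \pi^*K_S$ is trivial.
By \eqref{eq-normal}, the bundle $N:=N_{C/Z}$ has determinant $K_C$, which has degree $4$.

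Let $N \to Q$ be a quotient line bundle with kernel $M$.
If the composite $\cO_C \to Q$ is zero, then $Q \cong K_C$ has degree $4$.
Otherwise the generator of $H^0(C,N)$ does not lie in $M$, so that $H^0(C,M)=0$.
The Riemann--Roch theorem then gives $\deg M \leq 2$.
In this case we also have $h^1(C,M)=h^0(C,Q) \geq 1$, which excludes $\deg M=2$.
Hence $\deg Q \geq 3$ in both cases, and $N$ is stable.
A stable bundle of positive degree on a curve is ample by \cite{Har71}.

\smallskip
(2) Let $\mathcal{T}_m \subset \Cyc(Z)$ be the set of cycles $\sum_{i=1}^m B \times \{a_i\}$ with $a_i \in E$.
It is a continuous image of $E^m$, so it is compact and connected.
It remains to show that it is open.

Let $D_0=\sum_i B \times \{a_i\}$, and let $O \subset E$ be a disjoint union of small discs containing the $a_i$.
Choose a neighborhood $Z_0$ of the support of $D_0$ that contains no fiber of $\pi$ and satisfies $Z_0 \cap \pi^{-1}(B) \subset B \times O$.
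A cycle $D$ close to $D_0$ is supported in $Z_0$, and $\pi_*D=mB$ by Theorem \ref{thm-rigid}.
No component of $D$ is a fiber, so every component lies in $B \times O$.
By the maximum principle, it is of the form $B \times \{a\}$.
Hence $D \in \mathcal{T}_m$.

\smallskip
(3) This follows from Theorem \ref{thm-rigid}, since $\Cyc(Z)$ has countably many connected components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\mu \colon X \to Z$ be the blow-up at a point $p \in C$, with exceptional divisor $F$.
Let $\widetilde{C}$ be the strict transform of $C$.
Then $N_{\widetilde{C}/X} \cong N_{C/Z}(-p)$ is stable of degree $2$, and hence ample.

Let $D \in \Cyc(X)$ be close to $m\widetilde{C}$.
Its support meets $F$ only inside a small ball around the point $\widetilde{C} \cap F$.
Hence no component of $D$ lies in $F$.
The cycle $\mu_*D$ is close to $mC$, so it lies in the open set $\mathcal{T}_m$.
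It follows that
$$
D=m_0\widetilde{C}+\sum_{i=1}^{m-m_0}\mu^{-1}(B \times \{a_i\})
$$
with $0 \leq m_0 \leq m$ and $a_i \neq 0$.
Intersection numbers are locally constant on $\Cyc(X)$, so we have $m_0=D \cdot F=m\widetilde{C} \cdot F=m$.
Thus $D=m\widetilde{C}$, which proves the first assertion for the curve $\widetilde{C}$.

For $n>3$, let $C' \subset X \times \PP^{n-3}$ be the graph of a nonconstant morphism $g \colon \widetilde{C} \to \PP^{n-3}$.
Its normal bundle is an extension of $N_{\widetilde{C}/X}$ by $g^*T_{\PP^{n-3}}$, so it is ample.
A cycle close to $mC'$ has no component contracted by the projection to $X$, and its push-forward to $X$ is $m\widetilde{C}$ by the first assertion.
Hence it is supported in $\widetilde{C} \times \PP^{n-3}$.
This is a closed analytic condition, so it holds on every irreducible component of the cycle space through $mC'$.
Therefore $mC'$ does not move in a covering family.
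\end{proof}

\begin{rem}\label{rem-kahler}
We have $\pi^*(\rho \wedge \rho)=d(\theta \wedge \pi^*\rho)$ and $c^2 \neq 0$.
Hence the fibers of $\pi$ are homologous to zero over $\Q$, and neither $Z$ nor $X$ is bimeromorphic to a K\"ahler manifold.

Nevertheless, $C$ has a K\"ahler neighborhood in $Z$.
With the notation of the proof of Proposition \ref{prop-exist}, extend $u$ smoothly to $U$.
Near $C$, the function $\psi:=|w-u|^2$ is well defined and strictly subharmonic on the fibers.
Let $\omega$ be the Fubini--Study form on $S$.
Then $\pi^*\omega+\varepsilon\sqrt{-1}\,\partial\dbar\psi$ is positive near $C$ for small $\varepsilon>0$.
Thus Conjecture \ref{conj} also fails for a curve in a noncompact threefold carrying a positive line bundle.
\end{rem}

\subsection{Related open problems}

Our argument needs a characteristic class with nonzero $(2,0)$-part, and we do not know a substitute for it on a projective manifold.
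Moreover, property (3) in Theorem \ref{thm-bundle} cannot hold for a projective threefold.
The original form of Hartshorne's question for curves therefore remains open.

\begin{prob}
Does Conjecture \ref{conj} hold for curves in projective manifolds?
\end{prob}

Conjecture \ref{conj} holds for curves of genus at most one in any complex manifold, and it fails in genus three by Theorem \ref{thm-main}.

\begin{prob}
Does Theorem \ref{thm-main} hold with a curve of genus two?
\end{prob}

\end{document}
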